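\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\pn}{\mathrm{pn}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EV}[1]{EV(#1)}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Gallai's conjecture and the blocks of the E-subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai conjectured that the edges of a connected graph on $n$ vertices can be partitioned into at most $\ceil{n/2}$ paths. The \emph{E-subgraph} of a graph is the subgraph induced by its vertices of even degree. Fan (2005) proved the conjecture when the blocks of the E-subgraph are subcubic and triangle-free. Botler and Sambinelli (2019) allowed certain arrangements of triangles, and proposed the case of arbitrary subcubic blocks as an open direction. We settle that case and go beyond it in two ways. First, a block may contain any number of vertices of degree at least $4$, provided that no two of them are adjacent or have a common neighbor of degree $3$. Second, one vertex of the graph may be exempted from all hypotheses, and that vertex can be made an end of a path. For subcubic blocks we also prove the bound $\floor{n/2}$, except possibly when every component of the E-subgraph is a triangular cactus.

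\bigskip\noindent\textit{Keywords:} Path decomposition, Gallai's Conjecture, E-subgraph, block, cactus.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. A \emph{path decomposition} of a graph $G$ is a family of paths that together contain each edge of $G$ exactly once. The \emph{path number} $\pn(G)$ is the least size of such a family. The following problem is recorded in~\cite{Lovasz}.

\begin{conjecture}[Gallai]\label{conj:gallai}
Every connected graph $G$ on $n$ vertices satisfies $\pn(G)\le\ceil{n/2}$.
\end{conjecture}

A graph on $n$ vertices with path number at most $\floor{n/2}$ is called a \emph{Gallai graph}. The oldest line of work on Conjecture~\ref{conj:gallai} restricts only the \emph{E-subgraph} $\EV{G}$, which is induced by the vertices of even degree, and so it applies to graphs of any density. To state its results we need two definitions from~\cite{BS}. The family $\mathcal G$ consists of the graphs whose blocks are subcubic and in which every component that is not subcubic has at most one block containing a triangle. A \emph{SET graph} is a graph whose E-subgraph is a triangle and in which every vertex of odd degree has at least two neighbors in that triangle.

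\begin{theorem}[Lovász~\cite{Lovasz}; Pyber~\cite{Pyber}; Fan~\cite{Fan}; Botler and Sambinelli~\cite{BS}]\label{thm:known}
Let $G$ be a connected graph on $n$ vertices.
\begin{enumerate}[(a)]
\item If $\EV{G}$ has at most one vertex, or more generally is a forest, then $G$ is a Gallai graph.
\item If the blocks of $\EV{G}$ are subcubic and triangle-free, then $G$ is a Gallai graph.
\item If $\EV{G}$ is a subgraph of a member of $\mathcal G$, and in particular if it is subcubic, then $G$ is a Gallai graph or a SET graph. In both cases $\pn(G)\le\ceil{n/2}$.
\end{enumerate}
\end{theorem}

Part~(c) does not apply once two triangles of $\EV{G}$ meet in exactly one vertex. Botler and Sambinelli close their paper with two open directions: E-subgraphs of maximum degree $4$, and E-subgraphs with arbitrary subcubic blocks. We prove Conjecture~\ref{conj:gallai} for a class that properly contains the second one.

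Call a vertex \emph{heavy} in a block $B$ if its degree in $B$ is at least $4$. Let $\cH$ be the family of graphs in which every block $B$ has the following two properties:
\begin{enumerate}[(i)]
\item no two heavy vertices of $B$ are adjacent;
\item no vertex of degree $3$ in $B$ has two heavy neighbors in $B$.
\end{enumerate}
This family is closed under taking subgraphs. It contains all graphs with subcubic blocks, all wheels, and every graph obtained from an arbitrary graph by subdividing each edge.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph on $n\ge2$ vertices. If $\EV{G}-x\in\cH$ for some vertex $x$ of $G$, then $\pn(G)\le\ceil{n/2}$. Moreover, $G$ has a decomposition into at most $\ceil{n/2}$ nontrivial paths, one of which ends at $x$.
\end{theorem}

Here $\EV{G}-x$ means $\EV{G}$ if $x$ has odd degree. The vertex $x$ may have any number of neighbors, in any number of blocks of $\EV{G}-x$.

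Conjecture~\ref{conj:gallai} is also known for graphs of maximum degree at most $5$~\cite{BP}, planar graphs~\cite{BBB}, $2$- and $3$-degenerate graphs~\cite{AB,ZLH1}, and $K_5$-minor-free graphs~\cite{ZLH2}. These results require $G$ itself to be sparse. As for E-subgraphs, Fan~\cite{Fan} derives Theorem~\ref{thm:known}(b) from a result on a recursively defined class of triangle-free graphs, which we do not claim to subsume. Chu, Fan and Zhou~\cite{CFZ} obtain $\pn(G)\le\floor{n/2}+1$ when $\EV{G}$ is a complete graph on at most $15$ vertices.

Our second result concerns the bound $\floor{n/2}$. A \emph{triangular cactus} is either a single vertex or a connected graph all of whose blocks are triangles.

\begin{theorem}\label{thm:floor}
Let $G$ be a connected graph such that every block of $\EV{G}$ is subcubic. If $G$ is not a Gallai graph, then $G$ is $2$-connected and has odd order, every component of $\EV{G}$ is a triangular cactus, and every vertex of odd degree has neighbors in an odd number of these components.
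\end{theorem}

Some exceptions are unavoidable. For instance, deleting a matching of size $k-1$ from $K_{2k+1}$ leaves a SET graph with too many edges for $k$ paths.

The basic tool is the path-switching construction of Lovász~\cite{Lovasz}, as refined by Fan~\cite{Fan}. Configurations (a) and (b) of Lemma~\ref{lem:structure} are versions of Fan's reductions. Botler and Sambinelli~\cite{BS} already apply the construction at vertices of odd degree, and they glue SET graphs at a vertex where two paths end. Here a prescribed end vertex becomes part of the induction hypothesis. We also let a missing edge travel through the graph until it can be inserted (Lemma~\ref{lem:walk}), in the spirit of Thomason's lollipop argument~\cite{Thomason}. We make no claim of priority for the special case of Theorem~\ref{thm:main} in which $\EV{G}-x$ is subcubic.

Section~\ref{sec:lemmas} develops the tools. Theorems~\ref{thm:main} and~\ref{thm:floor} are proved in Sections~\ref{sec:main} and~\ref{sec:floor}, and Section~\ref{sec:concluding} discusses what remains open.

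\smallskip\noindent\textbf{Notation.}
Vertices are called \emph{even} or \emph{odd} according to their degree. Bridges count as blocks. We write $G-X$ for vertex deletion and $G\setminus F$ for edge deletion, $V(F)$ for the set of vertices incident with $F$, and $N[v]$ for $N(v)\cup\{v\}$. For a vertex $p$ and a set $L$ of its neighbors, $pL=\{py: y\in L\}$.

From now on a \emph{decomposition} is a path decomposition in which trivial (one-vertex) paths are allowed. This does not change $\pn(G)$. Every path has two \emph{ends}, and both ends of a trivial path lie at its only vertex. The number of ends that a decomposition $\D$ has at $v$ is $\D(v)$. Since $\D(v)\equiv d(v)\pmod 2$, every odd vertex has an end. As in~\cite{BS}, a vertex $v$ is \emph{passing} if $\D(v)=0$.

\section{Technical Lemmas}\label{sec:lemmas}

Let $\D$ be a decomposition of a graph in which $u$ and $v$ are not adjacent. To \emph{add $uv$ towards $v$} is to replace $\D$ by a decomposition of the graph with $uv$ inserted, of the same size, in which $u$ has one end fewer, $v$ has one end more, and all other numbers of ends are unchanged.

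We first recall Lovász's construction. Fix a decomposition and a vertex $v$. At each non-passing neighbor $y$ of $v$, select one end $\varepsilon(y)$. Suppose that an end $\varepsilon$ is not at $v$ and that its path $P$ contains $v$. Then let $\sigma(\varepsilon)$ be the neighbor of $v$ on the part of $P$ between $v$ and $\varepsilon$. The edge $v\sigma(\varepsilon)$ determines $P$ and the side of $v$ on which $\varepsilon$ lies, so $\sigma$ is injective.

Given an end $\varepsilon_0$ at a vertex $y_0\notin N[v]$, define $y_{i+1}=\sigma(\varepsilon_i)$ and $\varepsilon_{i+1}=\varepsilon(y_{i+1})$ for as long as possible. This sequence is the \emph{chain} of $\varepsilon_0$. Both maps are injective and $\varepsilon_0$ is not a selected end. Hence the chain is finite, and chains of different ends share no $\varepsilon_i$ and no $y_i$ with $i\ge1$. If $\varepsilon_k$ is the last end of the chain, then either its path avoids $v$ and the chain is \emph{open}, or $y_{k+1}$ is passing and the chain is \emph{blocked at $y_{k+1}$}.

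To \emph{switch} the chain, replace $vy_{i+1}$ by $vy_i$ in the path of $\varepsilon_i$, for each $i$ for which $y_{i+1}$ is defined. This reverses one side of that path and moves $\varepsilon_i$ from $y_i$ to $y_{i+1}$. If the chain is open, also extend the path of $\varepsilon_k$ by $y_kv$. Thus switching an open chain adds $y_0v$ towards $v$. Switching a chain blocked at $z$ inserts $y_0v$, releases $vz$, and has the net effect of moving one end from $y_0$ to $z$. Open chains with distinct initial vertices can be switched simultaneously, unless two of them finish at the two ends of one path.

The last sentence of the next lemma is~\cite[Lemma 3.4]{Fan}.

\begin{lemma}\label{lem:edge}
Let $uv\in E(G)$ and let $\D$ be a decomposition of $G\setminus uv$. Either $uv$ can be added towards $v$, or $v$ has $\D(u)$ distinct passing neighbors $z\ne u$ with the following property: $G\setminus vz$ has a decomposition of size $|\D|$ whose numbers of ends arise from those of $\D$ by moving one end from $u$ to $z$. In particular, $uv$ can be added towards $v$ if $\D(u)$ exceeds the number of passing neighbors of $v$.
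\end{lemma}

\begin{proof}
Consider the chains of the $\D(u)$ ends at $u$. Either one of them is open, or they are blocked at distinct vertices.
\end{proof}

The next lemma refines~\cite[Lemma 3.6]{Fan} by giving some control over which edges are added.

\begin{lemma}\label{lem:star}
Let $L$ be a set of neighbors of a vertex $p$ of $G$, with $|L|$ odd. Let $\D$ be a decomposition of $G\setminus pL$ in which no vertex of $N_G(p)$ is passing. Let $S$ be a set of disjoint pairs in $L$, and let $b\in L$ lie in none of them. Then there is a set $I\subseteq L$ of size $(|L|+1)/2$, containing $b$ and exactly one vertex of each pair in $S$, such that all edges of $pI$ can be added towards $p$.
\end{lemma}

\begin{proof}
Take one end at each vertex of $L$ and form its chain with respect to $p$. All these chains are open. Pair two vertices of $L$ if their chains finish at the two ends of one path. These pairs are disjoint. Extend them to a set $C$ of disjoint pairs that covers all of $L$ but one vertex $c$.

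The multigraph on $L$ with edges $C\cup S$ is a union of two matchings, so it is bipartite. If $b$ and $c$ are distinct and lie in the same component, then this component is a path that starts at $b$ with an edge of $C$ and finishes at $c$ with an edge of $S$, so it has even length. Hence some proper $2$-coloring gives $b$ and $c$ the same color. Let $I$ be that color class. It contains no pair of $C$, so its chains can be switched simultaneously.
\end{proof}

Let $v$ be a non-passing vertex and $z$ a passing neighbor of $v$. We call $z$ a \emph{dead} neighbor of $v$ if, in the subgraph induced by the passing vertices, the component of $z$ is a tree in which $z$ is the only neighbor of $v$. We call $v$ \emph{receptive} if it is not passing and at most two of its passing neighbors are not dead. Deleting edges cannot destroy this property, so we may check it in a graph in which all missing edges are present.

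\begin{lemma}\label{lem:walk}
Let $uv\in E(G)$ and let $\D$ be a decomposition of $G\setminus uv$ in which $\D(u)\ge3$ and $v$ is receptive. Then $G$ has a decomposition of size $|\D|$ in which $u$ has $\D(u)-1$ ends and no vertex other than $u$ and $v$ has lost an end.
\end{lemma}

\begin{proof}
We are done if $uv$ can be added towards $v$. Otherwise Lemma~\ref{lem:edge} provides at least three passing neighbors of $v$, and one of them, $z_1$, is dead. Let $R$ be its tree of passing vertices, put $z_0=v$, and write $\mathbf 1_w$ for the indicator function of a vertex $w$.

Take a longest path $z_0z_1\cdots z_k$ with $z_1,\dots,z_k\in V(R)$ for which $G\setminus z_{k-1}z_k$ has a decomposition $\D_k$ of size $|\D|$ whose numbers of ends are
\[
\D_k=\D-\mathbf 1_u-\mathbf 1_v+\mathbf 1_{z_{k-1}}+\mathbf 1_{z_k}.
\]
Such a path exists, since Lemma~\ref{lem:edge} gave one with $k=1$.

Suppose that $z_{k-1}z_k$ cannot be added towards $z_k$. As $\D_k(z_{k-1})\ge1$, Lemma~\ref{lem:edge} gives a neighbor $z_{k+1}\ne z_{k-1}$ of $z_k$ that is passing in $\D_k$, together with a decomposition $\D_{k+1}$ of the displayed form. We have $z_{k+1}\neq v$, because $z_1$ is the only neighbor of $v$ in $R$. Also $z_{k+1}\ne u$, because $\D_k(u)\ge2$. So $z_{k+1}$ is passing in $\D$ and lies in $R$. Since $R$ is a tree, $z_0\cdots z_{k+1}$ is a longer path, a contradiction.

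Hence $z_{k-1}z_k$ can be added towards $z_k$. The resulting numbers of ends are $\D-\mathbf 1_u-\mathbf 1_v+2\cdot\mathbf 1_{z_k}$.
\end{proof}

\begin{remark}[Completing a star]\label{rem:star}
In the setting of Lemma~\ref{lem:star}, suppose that $p$ is not passing, and put $O=L\setminus I$. After $pI$ is added, $p$ has at least $|O|+2$ ends. We may therefore insert the edges $py$, $y\in O$, one at a time by Lemma~\ref{lem:walk}, provided that each $y$ is receptive at its turn. In the end $p$ has at least two ends. No vertex outside $L\cup\{p\}$ loses an end, and no vertex of $O$ loses an end before its turn.
\end{remark}

\subsection{Absorbing lemmas}

The first lemma of this subsection deals with cut vertices. It uses the gluing idea of~\cite{BS}.

\begin{lemma}\label{lem:glue}
Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected, each has an edge, and $V(G_1)\cap V(G_2)=\{p\}$. Let $\D_i$ be a decomposition of $G_i$ and put $s=|\D_1|+|\D_2|$. In each of the following cases $G$ has a decomposition as stated, with the numbers of ends unchanged outside $p$.
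\begin{enumerate}[(a)]
\item If $\D_1(p),\D_2(p)\ge1$, there is one of size $s-1$ with $\D_1(p)+\D_2(p)-2$ ends at $p$.
\item If $\D_2(p)\ge2$, there is one of size $s-1$.
\item If $\D_1(p),\D_2(p)\ge2$, there is one of size $s-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), join two paths ending at $p$, one from each side. For (b), delete a trivial path of $\D_2$ at $p$ if there is one. Otherwise split a path of $\D_1$ at $p$, and join the two pieces to two paths of $\D_2$ that end at $p$. For (c), if one side has a trivial path at $p$, delete it and apply (b) with the other side as $G_2$. Otherwise join two pairs of paths.
\end{proof}

Let $T$ be a triangular cactus with a root $r$. In each triangle, the vertex nearest to $r$ is the \emph{apex}, the other two vertices are \emph{children} of the apex, and the edge between them is the \emph{base}. The bases form a perfect matching of $T-r$. We write $T(y)$ for the cactus formed by $y$ and its descendants. Deleting bases from a graph that contains $T$ never separates a component, because the other two edges of each triangle remain. We use this fact without further comment.

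\begin{lemma}\label{lem:cactus}
Let $T$ be an induced triangular cactus of $G$ with root $r$. Let $M$ be a set of bases of $T$, each oriented from a tail to a head. Let $\D$ be a decomposition of $G\setminus M$ in which no vertex of $T$ and no neighbor of $T-r$ is passing. Then, in a suitable order, all edges of $M$ can be added towards their heads.
\end{lemma}

\begin{proof}
Suppose that $e,f\in M$ and that the apex of the triangle of $f$ lies on $e$. Require $e$ to precede $f$ if this apex is the head of $e$, and $f$ to precede $e$ if it is the tail. These requirements orient the edges of a forest on $M$, so some linear order satisfies them all.

Consider the turn of an edge with tail $b$ and head $a$. The only vertices that have lost an end are tails of earlier edges, so $b$ has an end. By the choice of the order, neither the apex of $ab$ nor a child of $a$ is such a tail. Hence $a$ has no passing neighbor, and Lemma~\ref{lem:edge} applies.
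\end{proof}

\begin{remark}\label{rem:secured}
Call $T(y)$ \emph{secured} if each of its bases contains a non-passing vertex. Its passing vertices then induce a forest. Suppose in addition that $y$ is not passing and that $T(y)-y$ has no passing neighbor outside $T(y)$. Then every passing child $z$ of $y$ is a dead neighbor of $y$, since the passing component of $z$ is contained in $T(z)$.
\end{remark}

The next lemma allows one vertex to absorb any number of cacti, however it is joined to them.

\begin{lemma}\label{lem:apex}
Let $x$ be a vertex of $G$. Let $T_1,\dots,T_k$ be disjoint induced triangular cacti in $G-x$, with no edges between them, where $T_i$ is rooted at a neighbor $r_i$ of $x$. Let $S$ be the set of bases both of whose vertices are adjacent to $x$, and let $M$ be the set of all other bases. For a set $R\subseteq\{r_1,\dots,r_k\}$ of odd size, put
\[
L=R\cup V(S),\qquad F=xL\cup M,\qquad W=\{x\}\cup V(T_1)\cup\dots\cup V(T_k).
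\]
Let $\D$ be a decomposition of $G\setminus F$ in which no vertex of $W$ and no neighbor of $W$ in $G$ is passing. Then $G$ has a decomposition of size $|\D|$ in which $x$ has at least two ends and no vertex outside $W$ has lost an end.
\end{lemma}

Note that $F$ has an odd number of edges at $x$, at each vertex of $R$, and at each non-root vertex of the cacti. It meets no other vertex.

\begin{proof}
Orient each edge of $M$ so that its tail is not adjacent to $x$, and add $M$ by Lemma~\ref{lem:cactus}. No neighbor of $x$ becomes passing. Apply Lemma~\ref{lem:star} to $x$, $L$, $S$ and some $b\in R$. Now every base contains a head of $M$ or a vertex of $O=L\setminus I$.

Complete the star as in Remark~\ref{rem:star}, treating the vertices of $O$ in order of nondecreasing distance from the roots of their cacti. At the turn of $y\in O\cap V(T_i)$, no descendant of $y$ has been treated, so $T_i(y)$ is secured. By Remark~\ref{rem:secured}, the passing children of $y$ are dead. Any other passing neighbor of $y$ lies in the triangle whose base contains $y$, so there are at most two. Thus $y$ is receptive, as required.
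\end{proof}

\section{Graphs whose E-subgraph lies in $\cH$}\label{sec:main}

We show that in a minimal counterexample the E-subgraph, apart from $x$, consists of triangular cacti. These are then absorbed at $x$. The first step relies on the following list of configurations.

\begin{lemma}\label{lem:structure}
Let $B\in\cH$ be a single edge or a $2$-connected graph other than a triangle, and let $t\in V(B)$. Call a vertex \emph{small} if it is neither heavy nor equal to $t$. Then one of the following holds, where degrees and neighborhoods are taken in $B$.
\begin{enumerate}[(a)]
\item A vertex $p\ne t$ of odd degree has at most one neighbor that is not small.
\item Two adjacent vertices $u,v\ne t$ have degree $2$.
\item A vertex $u\ne t$ of degree $2$ has two heavy neighbors $p$ and $w$, where $p\ne t$ has even degree. Moreover, either $w\ne t$ and $w$ has even degree, or $w=t$ and $p$ and $t$ have a second common neighbor of degree $2$.
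\item There are a vertex $q\neq t$ and disjoint edges $e_1w_1,\dots,e_kw_k$ of $B-t-q$, with $k\ge1$, such that $N(e_i)=\{w_i,q\}$ and $N(w_i)=\{t,q,e_i\}$ for all $i$, and $q$ has at most two neighbors outside $\{w_1,e_1,\dots,e_k\}$.
\end{enumerate}
If $B$ is subcubic, then (a) or (b) holds.
\end{lemma}

\begin{proof}
A single edge satisfies (a). So let $B$ be $2$-connected with at least four vertices, and assume that (a), (b) and (c) fail. A heavy vertex has no heavy neighbor, and a vertex of degree $3$ has at most one. Hence the failure of (a) gives:
\begin{enumerate}[(1)]
\item every vertex of odd degree other than $t$ has degree $3$, and is adjacent to $t$ and to a heavy vertex other than $t$.
\end{enumerate}
In particular, all heavy vertices other than $t$ have even degree. The failure of (b) and (c) now gives:
\begin{enumerate}[(1)]\setcounter{enumi}{1}
\item every vertex of degree $2$ other than $t$ is adjacent to $t$ or to a vertex of degree $3$.
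\end{enumerate}

If no vertex other than $t$ were heavy, then by (1) all vertices of the connected graph $B-t$ would have degree $2$ in $B$, and (b) would hold. So there is a heavy vertex $q\ne t$. This also proves the last sentence of the lemma.

Suppose that $t$ is heavy. By (1) no vertex has degree $3$. So every neighbor of $q$ has degree $2$ and, by (2), is adjacent to $t$. This gives (c). Hence $d(t)\le3$.

By (1) and (2), each non-heavy vertex outside $N[t]$ has degree $2$ and is adjacent to a vertex of degree $3$ in $N(t)$. The other two neighbors of that vertex are $t$ and a heavy vertex. So there are at most three non-heavy vertices outside $N[t]$, and at most seven in all.

Suppose that $q'\neq q$ is also heavy. Then $q$ and $q'$ have a common neighbor, since each has at least four non-heavy neighbors. This common neighbor has degree $2$, so by (2) it is $t$. But then $N(t)=\{q,q'\}$, and $t$ is the only non-heavy vertex, which is impossible. Thus $q$ is the only heavy vertex.

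At most three neighbors of $q$ lie in $N[t]$. Let $e_1,\dots,e_k$ be the others, so $k\ge1$. Each $e_i$ has degree $2$, and its second neighbor $w_i$ satisfies $N(w_i)=\{t,q,e_i\}$. Since $w_1$ is one of the neighbors of $q$ in $N[t]$, (d) holds.
\end{proof}

Let $G$ be a connected graph on $n$ vertices with a distinguished vertex $x$, its \emph{root}. A decomposition $\D$ is \emph{good} if $|\D|=\ceil{n/2}$ and
\[
\D(x)\ge1\ \text{ when $n$ is even},\qquad \D(x)\ge2\ \text{ when $n$ is odd}.
\]
In particular, if $n$ is odd and $x$ is an odd vertex, then a good decomposition has $\D(x)\ge3$.

\begin{theorem}\label{thm:rooted}
If $G$ is connected and $\EV{G}-x\in\cH$, then $G$ has a good decomposition with root $x$.
\end{theorem}

\begin{proof}
Put $\mu(G,x)=|E(G)|+|V(\EV{G}-x)|$. Suppose that $G$ has odd order, and attach a new leaf to $x$. This leaves $\EV{G}-x$ unchanged and raises $\mu$ by one. From a good decomposition of the new graph we obtain one of $G$ by moving the ends at the leaf back to $x$. So it suffices to treat graphs of even order.

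Let $(G,x)$ be a counterexample of even order $n$ with $\mu=\mu(G,x)$ minimum, and put $H=\EV{G}-x$. By the preceding paragraph:
\begin{itemize}
\item[$(*)$] Let $G'$ be connected, with root $x'$ and $\EV{G'}-x'\subseteq H$. If $\mu(G',x')\le\mu-2$, or if $G'$ has even order and $\mu(G',x')\le\mu-1$, then $G'$ has a good decomposition.
\end{itemize}

\begin{claim}\label{cl:cut}
No vertex of $H$ is a cut vertex of $G$.
\end{claim}

\begin{proof}
Suppose that $G=G_1\cup G_2$ as in Lemma~\ref{lem:glue}, with $p\in V(H)$ and $x\in V(G_1)$. Root $G_1$ at $x$ and $G_2$ at $p$. For $G_2$, the parameter $\mu$ loses at least one edge and the vertex $p$. For $G_1$ it loses at least two edges, or it loses one edge and $p$ becomes odd. So $(*)$ gives good decompositions $\D_1$ and $\D_2$. The two orders sum to $n+1$, hence $|\D_1|+|\D_2|=n/2+1$.

If $p$ is odd in both parts, apply Lemma~\ref{lem:glue}(a). Otherwise $p$ is even in both, so $\D_2(p)\ge2$, and we apply Lemma~\ref{lem:glue}(b). In both cases we get a good decomposition of $G$, a contradiction.
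\end{proof}

\begin{claim}\label{cl:root}
The vertex $x$ is even. Moreover, $G-x$ has a component $K$ such that $V(G)\setminus V(K)$ is either $\{x\}$ or $\{x,z\}$, where $z$ is a leaf adjacent to $x$.
\end{claim}

\begin{proof}
Suppose that $x$ is odd. Then every decomposition with $n/2$ paths is good. One exists by Lovász's theorem (Theorem~\ref{thm:known}(a)) if $H$ is empty, and otherwise by $(*)$ applied to $G$ with a root in $H$. So $x$ is even.

Suppose that $x$ is a cut vertex, and let $G=G_1\cup G_2$ as in Lemma~\ref{lem:glue} with $p=x$. We may assume that $G_1$ has even order and $G_2$ has odd order. If $G_1$ has at least two edges, then $(*)$ applies to both parts with root $x$. Lemma~\ref{lem:glue}(a) then gives $n/2$ paths with at least $1+2-2=1$ end at $x$, a contradiction.

So in every such splitting $G_1$ is a single edge. In particular, each component of $G-x$ of odd order is a single vertex. Since $x$ is even, $G$ is not a star, so $G-x$ has a component $K$ of even order. Taking $G_2=G[V(K)\cup\{x\}]$ proves the claim.
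\end{proof}

\begin{claim}\label{cl:cacti}
Every component of $H$ is a triangular cactus.
\end{claim}

\begin{proof}
Suppose that some component is not, and fix a vertex $o$ in it. Among the blocks of this component that are not triangles, choose $B$ farthest from $o$, and let $t$ be the vertex of $B$ nearest to $o$. For each $v\in V(B)\setminus\{t\}$, the component $T_v$ of $H\setminus E(B)$ that contains $v$ is a triangular cactus. Root it at $v$, and let $M_v$ be its set of bases, oriented arbitrarily. Apply Lemma~\ref{lem:structure} to $B$ and $t$.

In each case we delete a set $F\subseteq E(H)$ that has an odd number of edges at every vertex of $V(F)$, and put $G'=G\setminus F$. Then $\EV{G'}-x=H-V(F)$. We apply $(*)$ to each component of $G'$, always rooting the component of $x$ at $x$. Initially, therefore, all passing vertices lie in $H-V(F)$. No step below takes an end from a vertex outside $H$, so these vertices, including $x$, are never passing. It is thus enough to restore $F$ and finish with $n/2$ paths.

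\smallskip\noindent\textbf{Configuration (b).}
Let $N_B(u)=\{u',v\}$ and $N_B(v)=\{u,v'\}$. As $B$ is $2$-connected and not a triangle, $u'\ne v'$. Put $F=\{uu',vv'\}\cup M_u\cup M_v$. Neither $uu'$ nor $vv'$ is a bridge of $G$. So either $G'$ is connected, or it has two components, $A$ containing $u,v$ and $C$ containing $u',v'$.

\emph{(b1) All components of $G'$ have even order.} By $(*)$, $G'$ has a decomposition with $n/2$ paths. Add $vv'$ towards $v$ and then $uu'$ towards $u$. Both steps are allowed by Lemma~\ref{lem:edge}, as the receiving vertex has no passing neighbor. Then add $M_u$ and $M_v$ by Lemma~\ref{lem:cactus}.

\emph{(b2) Both $A$ and $C$ have odd order.} If $x\in V(C)$, root $A$ at $v$. If $x\in V(A)$, root $C$ at $u'$. By $(*)$ we get $n/2+1$ paths, with at least three ends at $v$ or at $u'$. Add $M_v$ by Lemma~\ref{lem:cactus}. Use the edge $vv'$ to join a path of $A$ ending at $v$ to a path of $C$ ending at $v'$, which saves one path. Now $v$ is the only neighbor of $u$ that can be passing, and if it is, then $u'$ has at least three ends. So Lemma~\ref{lem:edge} adds $uu'$ towards $u$. Finally, add $M_u$ by Lemma~\ref{lem:cactus}.

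\smallskip\noindent\textbf{Configurations (a), (c) and (d).}
In (c) we first arrange that
\begin{equation}\label{eq:side}
\text{$x$ and $w$ lie in the same component of $G-p-u$.}
\end{equation}
We use Claim~\ref{cl:cut}. If $w\ne t$, take a shortest path from $x$ to $\{p,w\}$ in $G-u$. The roles of $p$ and $w$ are symmetric, so we may assume that it finishes at $w$. If $w=t$, let $\tilde u$ be the second common neighbor, and take a shortest path from $x$ to $\{u,\tilde u,t\}$ in $G-p$. Exchanging $u$ and $\tilde u$ if necessary, we may assume that it does not finish at $u$. In both cases \eqref{eq:side} follows.

We now define a center $p$, a set $L\subseteq N_B(p)$ of odd size, a vertex $b\in L$, and an oriented matching $J$.
\begin{itemize}
\item In (a), let $L=N_B(p)$ and $J=\emptyset$.
\item In (c), let $L=N_B(p)\setminus\{u\}$ and $J=\{uw\}$, with head $u$. Note that $w$ is not adjacent to $p$.
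\item In (d), let $p=w_1$, $L=\{t,q,e_1\}$ and $J=\{e_iw_i:i\ge2\}$, with heads $e_i$.
\end{itemize}
In (a) and (c), choose $b$ so that all vertices of $L\setminus\{b\}$ are small. In (d), let $b=t$. Let $Y$ consist of $L\setminus\{b\}$ and the heads of $J$, and put
\[
F=pL\cup J\cup M_p\cup\bigcup_{y\in Y}M_y .
\]

\emph{Step 1: restoring $J$.} We find a decomposition of $G'+J$ with $n/2$ paths in which every passing vertex lies in $H-V(F)$ or is a tail of $J$.

The graph $G-p$ is connected by Claim~\ref{cl:cut}, and $p$ is odd in $G\setminus pL$. Hence $G\setminus pL$ is connected. In (d), each edge of $J$ lies in a triangle $qe_iw_i$ whose other edges are not in $F$. So $G'$ is connected in (a) and (d). In (c), the edge $pu$ remains, so by \eqref{eq:side} either $G'$ is connected, or it has two components, $A$ containing $p,u$ and $C$ containing $w,x$.

If all components of $G'$ have even order, apply $(*)$ and add the edges of $J$ towards their heads. Lemma~\ref{lem:edge} allows this because no head has a passing neighbor. Otherwise we are in (c), and $A$ and $C$ have odd order. Root $A$ at $u$. Then $(*)$ gives $n/2+1$ paths with at least three ends at $u$, and we use $uw$ to join a path of $A$ to a path of $C$.

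\emph{Step 2: securing the cacti.} Add $M_y$ for every $y\in Y$, by Lemma~\ref{lem:cactus}. The heads of these bases lose no end afterwards, so each such $T_y$ is secured from now on.

\emph{Step 3: restoring the star.} At this point neither $p$ nor any of its neighbors in $G$ is passing. Apply Lemma~\ref{lem:star} with $S=\emptyset$ and the vertex $b$, and complete the star as in Remark~\ref{rem:star}. We must check that each $y\in O\subseteq L\setminus\{b\}$ is receptive at its turn. Its passing children in $T_y$ are dead by Remark~\ref{rem:secured}, so only its neighbors in $B-p$ matter.

If $y$ is small, it has at most two such neighbors. The only other possibility is $y=q$ in (d). There $e_2,\dots,e_k$ are not passing. If $e_1$ is passing, then it is a dead neighbor of $q$, because $T_{e_1}$ is secured and neither $p$ nor $q$ is passing. By (d), $q$ has at most two further neighbors in $B-p$. So $y$ is receptive.

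\emph{Step 4.} The vertex $p$ now has at least two ends, and no other vertex of $T_p$ has lost an end. Add $M_p$ by Lemma~\ref{lem:cactus}.

\smallskip
In every case we have obtained a good decomposition of $G$, a contradiction.
\end{proof}

It remains to absorb the cacti. Let $K$ be as in Claim~\ref{cl:root}, so $H\subseteq K$. If we delete an odd number of edges between $x$ and $K$, then $x$ becomes odd and so keeps an edge. The resulting graph is therefore connected, or its components are $K$ and the edge $xz$. In both cases all components have even order.

Suppose first that $x$ has no neighbor in $H$. Choose a neighbor $w$ of $x$ in $K$, which is an odd vertex, and let $G'=G\setminus xw$. Then $\EV{G'}-w=H$. Apply $(*)$ to the components of $G'$, rooting the component of $w$ at $w$. This gives $n/2$ paths with an end at $w$. All neighbors of $x$ in $G'$ are odd, so Lemma~\ref{lem:edge} adds $wx$ towards $x$. The result is a good decomposition of $G$, a contradiction.

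Hence $x$ has neighbors in some components $T_1,\dots,T_k$ of $H$ and in no others, where $k\ge1$. Root each $T_i$ at a neighbor $r_i$ of $x$. Let $R=\{r_1,\dots,r_k\}$ if $k$ is odd, and $R=\{r_1,\dots,r_{k-1}\}$ if $k$ is even. Define $F$ and $W$ as in Lemma~\ref{lem:apex}, and put $G'=G\setminus F$. All components of $G'$ have even order. Every vertex of $W$, and every neighbor of $W$, is odd in $G'$, except for $r_k$ when $k$ is even.

Apply $(*)$ to the components of $G'$, using $r_k$ as a root when $k$ is even. We get a decomposition with $n/2$ paths that satisfies the hypothesis of Lemma~\ref{lem:apex}. That lemma yields a good decomposition of $G$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a good decomposition and discard its trivial paths. If no end is left at $x$, then at least one path was discarded, and we split a path through $x$ at $x$.
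\end{proof}

\begin{corollary}
Let $G$ be a connected graph on $n$ vertices, and let $X$ be a nonempty set of even vertices with $\EV{G}-X\in\cH$. Then $\pn(G)\le\ceil{(n+|X|-1)/2}$. In particular, when $n$ is odd, two vertices may be exempted and Conjecture~\ref{conj:gallai} still holds.
\end{corollary}

\begin{proof}
Attach a leaf to all but one vertex of $X$, apply Theorem~\ref{thm:rooted} with the remaining vertex as root, and delete the leaves.
\end{proof}

\section{Gallai graphs with subcubic blocks}\label{sec:floor}

We now combine Theorem~\ref{thm:rooted} with the same reductions to save one path in graphs of odd order.

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
Let $G$ be a counterexample with as few edges as possible. Let $n$ be its order and put $H=\EV{G}$. Since $G$ is not a Gallai graph, Theorem~\ref{thm:rooted} shows that $n$ is odd, and clearly $n\ge3$. As zero is even, minimality gives:
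\begin{itemize}
\item[$(\dagger)$] Let $G'$ be a connected graph with fewer edges than $G$, whose E-subgraph has subcubic blocks. If some odd vertex of $G'$ has no even neighbor, then $G'$ is a Gallai graph.
\end{itemize}

\begin{claim}\label{cl:2conn}
$G$ is $2$-connected.
\end{claim}

\begin{proof}
Suppose that $G=G_1\cup G_2$ as in Lemma~\ref{lem:glue}. By Theorem~\ref{thm:rooted}, both parts have good decompositions with root $p$. If both have even order, there are $(n+1)/2$ paths in total, and Lemma~\ref{lem:glue}(a) saves one. If both have odd order, there are $(n+3)/2$, and Lemma~\ref{lem:glue}(c) saves two. So $G$ is a Gallai graph, a contradiction.
\end{proof}

\begin{claim}\label{cl:cacti2}
Every component of $H$ is a triangular cactus.
\end{claim}

\begin{proof}
Otherwise define $B$, $F$ and $G'$ as in the proof of Claim~\ref{cl:cacti}. Since $B$ is subcubic, we may use configuration (a) or (b). The restoration procedures in that proof only need the passing vertices to lie in $H-V(F)$, which is now automatic.

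In (a), $G'$ is connected by Claim~\ref{cl:2conn}, and $p$ is an odd vertex of $G'$ with no even neighbor. So $G'$ is a Gallai graph by $(\dagger)$. Steps 2--4 restore $F$ without increasing the number of paths.

In (b), $u$ is an odd vertex of $G'$ with no even neighbor, so its component is a Gallai graph by $(\dagger)$. If $G'$ is connected, or if $C$ has even order, then $G'$ is a Gallai graph, using Theorem~\ref{thm:rooted} for $C$. We restore $F$ as in (b1). If $C$ has odd order, take a good decomposition of $C$ with root $u'$. Then $G'$ has a decomposition into at most $(n+1)/2$ paths with at least three ends at $u'$, and the procedure of (b2) saves one path.

In all cases $G$ is a Gallai graph, a contradiction.
\end{proof}

For an odd vertex $w$, let $k(w)$ be the number of components of $H$ in which $w$ has a neighbor. Since $G$ is a counterexample, some $k(w)$ is even.

Suppose first that $k=k(w)\ge2$ is even. Let $T_1,\dots,T_k$ be the corresponding components, rooted at neighbors $r_1,\dots,r_k$ of $w$. Let $F_0$ be the edge set defined in Lemma~\ref{lem:apex} for $x=w$, the cacti $T_1,\dots,T_{k-1}$, and $R=\{r_1,\dots,r_{k-1}\}$. Let $F_1$ consist of $wr_k$ and all bases of $T_k$. In $G'=G\setminus(F_0\cup F_1)$, the vertex $w$ and all vertices of $T_1,\dots,T_k$ are odd. As $G-w$ is connected and $w$ keeps an edge, $G'$ is connected, so it is a Gallai graph by $(\dagger)$.

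Restore $F_0$ by Lemma~\ref{lem:apex}, applied to $G\setminus F_1$. Now $w$ has at least two ends. Add $wr_k$ towards $r_k$, which has no passing neighbor. Since $w$ keeps an end, Lemma~\ref{lem:cactus} restores the bases of $T_k$. So $G$ is a Gallai graph, a contradiction.

Thus every $k(w)$ is odd or zero, and the set $Z$ of odd vertices with $k(w)=0$ is nonempty. As $n$ is odd, $G$ has an even vertex, so there is an edge $zw$ with $z\in Z$ and $w\notin Z$. Then $w$ is an odd vertex and $k(w)$ is odd. Let $F_0$ be the edge set defined in Lemma~\ref{lem:apex} for $x=w$ and all the cacti adjacent to $w$, with all their roots in $R$.

Put $G'=G\setminus(F_0\cup\{wz\})$. Here $w$ is odd and has no even neighbor, and $z$ is an isolated vertex of $\EV{G'}$. As before, $G'$ is connected, and it is a Gallai graph by $(\dagger)$. In $G\setminus wz$, the vertex $z$ is adjacent neither to $w$ nor to the cacti, so Lemma~\ref{lem:apex} restores $F_0$ and leaves $w$ with at least two ends. Finally, $z$ has no passing neighbor, so $wz$ can be added towards $z$. Again $G$ is a Gallai graph, a contradiction.
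\end{proof}

\begin{corollary}\label{cor:set}
Let $G$ be a connected graph such that every block of $\EV{G}$ is subcubic. If no component of $\EV{G}$ is a triangular cactus with two or more triangles, then $G$ is a Gallai graph or a SET graph.
\end{corollary}

\begin{proof}
If $G$ is not a Gallai graph, then by Theorem~\ref{thm:floor} each component of $\EV{G}$ is a triangle or a vertex. So the subcubic case of Theorem~\ref{thm:known}(c) applies.
\end{proof}

No member of $\mathcal G$ contains two triangles that meet in exactly one vertex. Hence the hypothesis of Corollary~\ref{cor:set} is weaker than that of Theorem~\ref{thm:known}(c).

\section{Concluding remarks}\label{sec:concluding}

We have not proved Conjecture~\ref{conj:gallai}. Nor have we settled the other direction proposed in~\cite{BS}, E-subgraphs of maximum degree $4$, beyond the graphs covered by Theorem~\ref{thm:main}. The limit of the method is visible in Remark~\ref{rem:star}. When the last edge of a star is inserted, its center is only guaranteed to have three ends. So the other vertex of that edge may have at most two passing neighbors that are not dead, whereas in a $4$-regular E-subgraph it can have three.

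The proof of Theorem~\ref{thm:rooted} uses the family $\cH$ only through Lemma~\ref{lem:structure} and closure under subgraphs. It therefore applies to any other subgraph-closed family whose blocks contain those configurations. Two problems seem to be the natural next steps.
\begin{enumerate}[1.]
\item Prove Conjecture~\ref{conj:gallai} when no block of $\EV{G}$ has two adjacent heavy vertices, that is, remove condition (ii) from the definition of $\cH$.
\item Decide whether the hypothesis on cacti can be dropped from Corollary~\ref{cor:set}.
\end{enumerate}

\end{document}
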